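\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Existence of equivariant quasi modules]{Existence of $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for simple vertex algebras}
\author{Claude}
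\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existence theorem for $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules with $G$ infinite, a counterpart of the Dong--Li--Mason existence theorem for twisted modules. Let $V$ be a union of rational, or of simple self-dual, vertex operator algebras, and let $G$ be infinite cyclic. For generic $\chi_\phi$, we show that $V$ has a nonzero equivariant quasi module if and only if each vector commutes with almost all $G$-translates of any other vector. Neither $C_2$-cofiniteness nor a presentation of $V$ is needed. For vertex algebras with an infinite permutation symmetry, and for their simple quotients, we prove existence for free abelian groups of any finite rank. The modules are built from a twisted trace, with locality under $G$ taking the place of modular invariance.
\end{abstract}
\maketitle

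\section{Introduction}

Li introduced quasi modules in \cite{Li1} in order to attach vertex algebras to Lie algebras, such as those over quantum tori, whose fields have poles away from the diagonal. Equivariance under a group $G$ was studied in \cite{Li2}, and the dependence on an associate $\phi$ of the additive formal group was added in \cite{Li3}. These notions are combined in the $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules of \cite{JKLT}. Chen, Liao, Tan and Wang \cite{CLTW1} determined such modules for the enveloping vertex algebra $V_\CC$ of a conformal algebra: they are the restricted modules for a Lie algebra $\widehat\CC_\phi[G]$. They also proved that suitable sets of fields on a vector space generate vertex algebras with equivariant quasi modules.

This leaves open which vertex algebras occur in the theory. A vertex algebra is a module over itself, but in general it is not an equivariant quasi module over itself. A simple vertex algebra usually has nonlinear relations, and it is not clear that these can hold on even one nonzero module. For finite $G$ the question is that of the existence of twisted modules (see \cite{Li4}). Dong, Li and Mason \cite{DLM} answered it for simple $C_2$-cofinite vertex operator algebras, by applying a modular transformation to the trace functions $\tr_V o(v)gq^{L(0)}$. For infinite $G$, the existence results known to us concern particular families, such as affine and lattice vertex algebras \cite{Li2,LTW,CLTW2,JKLT}. The method of \cite{DLM} does not apply as it stands, since the vertex algebras in question have infinite dimensional weight spaces and no conformal vector.

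We now describe our results. Let $V=\bigoplus_{n\in\N}V_n$ be a vertex algebra of countable dimension with $V_0=\C\vac$, on which $G$ acts by graded automorphisms. We call $V$ \emph{$G$-local} if, for all $u,v\in V$,
\[
[Y(gu,x_1),Y(v,x_2)]=0\quad\text{for all but finitely many }g\in G.
\]
Suppose that $V$ is a union of rational vertex operator algebras, or a compatible union of simple self-dual ones. Let $G=\la\sigma\ra\cong\Z$ and $q=\chi_\phi(\sigma)$. In Theorem \ref{thm:cyclic} we prove that, for all $q$ outside a countable set,
\[
V\text{ has a nonzero equivariant quasi module}\quad\Longleftrightarrow\quad V\text{ is }G\text{-local}.
\]
The module can be taken to be faithful, $\N$-graded and irreducible. If $V$ is quasi-conformal, the result holds for every associate that is compatible with $\chi_\phi$. In Theorem \ref{thm:perm} we prove existence for $G\cong\Z^r$, with $r$ arbitrary, when the action of $G$ comes from an infinite permutation symmetry. That class of vertex algebras is closed under tensor products, invariant subalgebras and invariant quotients, and no semisimplicity is required.

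The proof has two steps. We first construct a formal series $\tau(X)$ with the cyclic property that $\tr_V X\sigma t^{L(0)}$ would have if it were defined. We then set
\[
\big\la v^1[n_1]\cdots v^s[n_s]\big\ra
=t^{-\sum_a m_an_a}\,\tau\big((\sigma^{m_1}v^1)[n_1]\cdots(\sigma^{m_s}v^s)[n_s]\big),
\quad m_1\gg\cdots\gg m_s.
\]
These turn out to be the matrix coefficients of an equivariant quasi module. The factors on the right commute, and their order on the module is recorded by the integers $m_a$. Carrying a factor once around the trace raises its position by one, which gives the Jacobi identity. Sending factors to infinity gives positivity of the energy.

The use of twisted traces goes back to \cite{Z,DLM}, and a recent application to the nonvanishing of a twisted Zhu algebra is in \cite{DGRZ}. For the shift on an infinite tensor power, our construction is an analogue of the permutation twisted modules of \cite{BDM}. The passage between associates uses Huang's change of variable formula \cite{H,FB}.

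Our results have two limitations. We do not treat the exceptional characters $\chi_\phi$; for $V$ defined over $\overline{\mathbb Q}$ and $G\cong\Z$, the values covered are the transcendental ones. For $r\ge2$ we treat only the permutation case.

Section 2 contains the necessary condition and two reductions. Twisted traces are constructed in Section 3, and the modules in Section 4. Groups of higher rank are treated in Section 5, and Section 6 gives applications. We write $\N$ for the set of nonnegative integers.

\section{$G$-local vertex algebras}

In this section we fix the setting and reduce the existence problem to the case $\phi=x+z$ with formal parameters.

By a \emph{graded vertex algebra} we mean a nonzero vertex algebra $V=\bigoplus_{n\in\N}V_n$ of countable dimension with $V_0=\C\vac$ such that, for $v\in V_h$,
\[
Y(v,x)=\sum_{m\in\Z}v_mx^{-m-1}=\sum_{n\in\Z}v(n)x^{-n-h},\qquad v(n)V_d\subset V_{d-n}.
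\]
We write $h=\wt v$ and denote the grading operator by $L(0)$. Automorphisms are assumed to preserve the grading. We say that $u$ and $v$ \emph{commute} if $u_mv=0$ for $m\ge0$, or equivalently if their vertex operators commute. The vectors commuting with a given vector form a subalgebra.

Let $\phi(x,z)=e^{zp(x)\frac d{dx}}(x)$ with $0\ne p(x)\in\C((x))$, and let $\chi,\chi_\phi$ be linear characters of a group $G$ acting on $V$ by automorphisms. With $R_g=\chi(g)^{L(0)}g$, the pair $(V,R)$ is a $(G,\chi)$-vertex algebra in the sense of \cite{JKLT}.

\begin{dfn}[\cite{JKLT}]
A \emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi $V$-module} is a space $W$ with a linear map $Y_W(\cdot,x):V\to\Hom(W,W((x)))$ such that
\[
Y_W(\vac,x)=1,\qquad Y_W(R_gv,x)=Y_W(v,\chi_\phi(g)^{-1}x),
\]
and such that for $u,v\in V$ there is a product $f(x_1,x_2)$ of linear forms $\chi_\phi(g)x_1-x_2$ with
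\begin{gather}
f(x_1,x_2)Y_W(u,x_1)Y_W(v,x_2)\in\Hom(W,W((x_1,x_2))),\label{eq:compat}\\
\begin{split}
&f(\phi(x_2,x_0),x_2)Y_W(Y(u,x_0)v,x_2)\\
&\qquad=\big(f(x_1,x_2)Y_W(u,x_1)Y_W(v,x_2)\big)\big|_{x_1=\phi(x_2,x_0)}.
\end{split}\label{eq:assoc}
\end{gather}
\end{dfn}

We abbreviate this to \emph{equivariant $\phi$-module}. From now on $G$ is free abelian with basis $g_1,\dots,g_r$, where $r\ge1$, and $\chi_\phi$ is injective. The standing relation $p(\chi_\phi(g)x)=\chi(g)^{-1}\chi_\phi(g)p(x)$ of \cite{JKLT,CLTW1} then says that
\[
p(x)=cx^\epsilon,\qquad \chi=\chi_\phi^{1-\epsilon}\qquad\text{for some }c\in\C^\times,\ \epsilon\in\Z.
\]
We call such an associate \emph{admissible} if $\phi=x+z$, or if $V$ is quasi-conformal in the sense of \cite[\S6.3]{FB} and $G$ commutes with the operators $L(n)$, $n\ge-1$. A module is \emph{$\N$-graded} if $W=\bigoplus_{d\in\N}W(d)$ and the coefficient of $x^{-n-(1-\epsilon)\wt v}$ in $Y_W(v,x)$ maps $W(d)$ into $W(d-n)$. Irreducibility is understood in the graded sense.

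\begin{dfn}
We say that $V$ is \emph{$G$-local} if, for all $u,v\in V$, the vector $gu$ commutes with $v$ for all but finitely many $g\in G$. An automorphism $\sigma$ is \emph{local} if $V$ is $\Z$-local for the action $j\mapsto\sigma^j$.
\end{dfn}

For conformal algebras this is condition (CR3) of \cite{CLTW1}, which comes from \cite{Li2}. Its necessity follows from the commutator formula.

\begin{lem}\label{lem:nec}
If $V$ is simple and has a nonzero equivariant $\phi$-module $W$, then $W$ is faithful and $V$ is $G$-local.
\end{lem}

\begin{proof}
By \cite[Lemma 3.4]{CLTW1}, $Y_W(u_mv,x)$ is the $m$-th $\phi$-product of $Y_W(u,x)$ and $Y_W(v,x)$. Hence $\ker Y_W$ is a proper ideal, and so it is zero. By \cite[Lemma 3.3 and Proposition 2.6]{CLTW1}, the nonnegative $\phi$-products of $Y_W(u,\lambda x)$ and $Y_W(v,x)$ vanish for all but finitely many $\lambda\in\C^\times$. Take $u$ homogeneous and $\lambda=\chi_\phi(g)^{-1}$. Since $\chi_\phi$ is injective, $gu$ commutes with $v$ for almost all $g$.
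\end{proof}

Choose a homogeneous basis of $V$ containing $\vac$. Fix a countable subfield $k\subset\C$ containing the structure constants of $V$ and the matrix entries of $G$, and let $V_k$ be the $k$-span of the basis. For a field $K\supset k$, a character $G\to K^\times$, $g\mapsto t_g$, is called \emph{generic} if $t_{g_1},\dots,t_{g_r}$ are algebraically independent over $k$.

\begin{dfn}\label{def:t}
A \emph{graded $t$-module} over $K$ is an $\N$-graded $K$-space $W$ with operators $v[n]$ of degree $-n$, depending $k$-linearly on $v\in V_k$, such that the fields $Y_W(v,x)=\sum_n v[n]x^{-n-\wt v}$ have the following properties.
\begin{enumerate}
\item[(M1)] $\vac[n]=\delta_{n,0}$ and $(gv)[n]=t_g^{\,n}\,v[n]$.
\item[(M2)] For homogeneous $u,v$ there is a product $f$ of linear forms $t_gx_1-x_2$ such that $f\,[Y_W(u,x_1),Y_W(v,x_2)]=0$ and \eqref{eq:assoc} holds with $\phi=x+z$.
\end{enumerate}
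\end{dfn}

By the grading and the first part of (M2), the series $f\,Y_W(u,x_1)Y_W(v,x_2)$ on $W(d)$ contains only monomials $x_1^ax_2^b$ with
\begin{equation}\label{eq:bounds}
a\ge-d-\wt u,\qquad b\ge-d-\wt v.
\end{equation}
Thus \eqref{eq:compat} holds, and the substitution in \eqref{eq:assoc} makes sense. For $K=\C$ and $t_g=\chi_\phi(g)$, condition (M1) gives
\begin{equation}\label{eq:equiv0}
Y_W(t_g^{L(0)}gv,x)=Y_W(v,t_g^{-1}x),
\end{equation}
so $W$ is an $\N$-graded equivariant module for $\phi=x+z$.

\begin{prop}\label{prop:reduce}
Suppose that there is a nonzero graded $t$-module over some field $K\supset k$, with $t$ generic. Then $V$ has an irreducible $\N$-graded equivariant $\phi$-module for every generic $\chi_\phi$ and every admissible $\phi$.
\end{prop}

\begin{proof}
We first change the field. Passing to the submodule generated by a nonzero homogeneous vector, we may assume that the module has a countable homogeneous basis. Let $K_0$ be the subfield generated by $k$, the $t_g$ and the matrix entries of all $v[n]$. It is countable. Hence the embedding $k(t_{g_1},\dots,t_{g_r})\to\C$, $t_g\mapsto\chi_\phi(g)$, extends to $K_0$. Extending scalars gives a nonzero graded $\chi_\phi$-module over $\C$. By Zorn's lemma, a submodule generated by one nonzero homogeneous vector has an irreducible graded quotient $W$. This settles the case $\phi=x+z$.

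Now let $V$ be quasi-conformal. A change of coordinate $\rho(z)=a_1z+a_2z^2+\cdots$, with coefficients in a commutative ring and $a_1$ invertible, acts on $V$ by an invertible operator $U(\rho)$. We have $U(az)=a^{L(0)}$, $U(\rho\circ\rho')=U(\rho)U(\rho')$ and Huang's formula \cite{H}, \cite[\S6.5]{FB}:
\begin{equation}\label{eq:huang}
U(\rho)Y(u,z)v=Y\big(U(\rho(z+\cdot)-\rho(z))u,\rho(z)\big)U(\rho)v.
\end{equation}
Put $\rho_x(z)=\phi(x,z)-x$, whose coefficients lie in $\C[x,x^{-1}]$, and set
\[
T(x)=U(\rho_x),\qquad Y'_W(v,x)=Y_W(T(x)v,x).
\]
As $\phi$ is an associate, $\rho_x(z+y)-\rho_x(z)=\rho_{\phi(x,z)}(y)$. Choose one $f$ that serves in (M2) for the finitely many homogeneous coefficients of $T(x)u$ and $T(x)v$. Then \eqref{eq:compat} holds for $Y'_W$. Substituting $x_0=\rho_{x_2}(z)$ in (M2) and using \eqref{eq:huang}, we get
\begin{align*}
&\big(f\,Y'_W(u,x_1)Y'_W(v,x_2)\big)\big|_{x_1=\phi(x_2,z)}\\
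&\quad=f(\phi(x_2,z),x_2)\,Y_W\big(Y(T(\phi(x_2,z))u,\rho_{x_2}(z))T(x_2)v,x_2\big)\\
&\quad=f(\phi(x_2,z),x_2)\,Y'_W(Y(u,z)v,x_2).
\end{align*}
For $a\in\C^\times$ we have $\phi(a^{-1}x,z)=a^{-1}\phi(x,a^{1-\epsilon}z)$, whence
\[
T(a^{-1}x)=a^{-L(0)}T(x)a^{(1-\epsilon)L(0)}.
\]
Taking $a=\chi_\phi(g)$ and using \eqref{eq:equiv0} gives $Y'_W(v,\chi_\phi(g)^{-1}x)=Y'_W(R_gv,x)$. The same identity shows that the component of $T(x)v$ in $V_j$ is a multiple of $x^{j-(1-\epsilon)\wt v}$, so $(W,Y'_W)$ is $\N$-graded. It has the same submodules as $(W,Y_W)$, because $T(x)$ is invertible.
\end{proof}

\section{Twisted traces}

In this section $G\cong\Z$, with generator acting by an automorphism $\sigma$. We construct a substitute for the graded trace of $\sigma$.

Let $\F$ be the tensor algebra over $k$ of $\bigoplus_{n\in\Z}V_k$, and write $v[n]$ for the vector $v$ in the $n$-th summand. We grade $\F$ by $\deg v[n]=-n$ and let it act on $V$ by $v[n]\mapsto v(n)$. A \emph{word} is a product of symbols $v[n]$ with $v$ homogeneous.

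\begin{dfn}
A \emph{twisted trace} is a family of linear maps $\tau_d:\F\to k$ $(d\in\Z)$, vanishing in nonzero degrees, such that
\begin{enumerate}
\item[(T1)] $\tau_0(1)=1$;
\item[(T2)] $\tau_d(X)=0$ if $X$ has degree $0$ and acts as zero on $V_d$;
\item[(T3)] $\tau_d(X\,(\sigma v)[n])=\tau_{d-n}(v[n]\,X)$ for $X$ of degree $n$.
\end{enumerate}
\end{dfn}

By (T2), $\tau_d=0$ for $d<0$.

\begin{dfn}
A graded subalgebra is \emph{of finite type} if its homogeneous subspaces are finite dimensional. We call $\sigma$ \emph{traceable} if, for every finite set $S$ of homogeneous vectors, there are a subalgebra $A\supset S\cup\sigma S$ of finite type and a degree preserving linear map $\Theta:A\to A$ such that
\[
\Theta\vac=\vac,\qquad \Theta\,v(n)=(\sigma v)(n)\,\Theta\quad(v\in S,\ n\in\Z).
\]
We call $V$ \emph{locally split} if every finite subset lies in a subalgebra $A$ of finite type which is a direct summand of $V$ as a graded $A$-module.
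\end{dfn}

\begin{lem}\label{lem:split}
Every automorphism of a locally split vertex algebra is traceable. Moreover, $V$ is locally split if it is the union of graded subalgebras $A^1\subset A^2\subset\cdots$ which are vertex operator algebras for the given grading and satisfy one of the following conditions:
\begin{enumerate}
\item each $A^i$ is rational;
\item each $A^i$ is simple and self-dual, and the inclusions commute with $L(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\supset S\cup\sigma S$ be a direct summand of finite type, with projection $P:V\to A$. Then $\Theta=P\sigma|_A$ has the required properties.

In case (1), $V$ is an admissible $A^i$-module and hence is completely reducible. In case (2), each $A^i$ has a unique invariant bilinear form with $(\vac,\vac)=1$ by \cite{Li5}, and this form is nondegenerate. By uniqueness the forms are compatible with the inclusions. They define a form on $V$, and $V=A^i\oplus(A^i)^\perp$ as graded $A^i$-modules.
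\end{proof}

\begin{prop}\label{prop:trace}
If $\sigma$ is traceable, then a twisted trace exists.
\end{prop}

\begin{proof}
Let $\F_0$ be the degree zero part of $\F$, and put $E=\bigoplus_{d\in\Z}\F_0\,e_d$. Let $E'$ be the span of the elements $Xe_d$ with $X|_{V_d}=0$, together with the elements
\[
X(\sigma v)[n]\,e_d-v[n]X\,e_{d-n}\qquad(\deg X=n).
\]
A twisted trace is a linear functional on $E/E'$ with value $1$ at $e_0$. So it suffices to show that $e_0\notin E'$.

Suppose that $e_0$ is a linear combination of finitely many of these elements. Expand them in words, let $S$ be the finite set of vectors that occur, and take $A$ and $\Theta$ for $S$. For $X\in\F_0$ involving only vectors of $A$, put
\[
\lambda(Xe_d)=\tr_{A_d}(X\Theta)\in\C.
\]
Then $\lambda(e_0)=1$, and $\lambda$ kills the chosen elements of the first kind. It also kills those of the second kind, since
\[
\tr_{A_d}\big(X(\sigma v)(n)\Theta\big)=\tr_{A_d}\big(X\Theta\,v(n)\big)=\tr_{A_{d-n}}\big(v(n)X\Theta\big).
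\]
This is a contradiction.
\end{proof}

Note that the traces on $A$ are not required to converge as $A$ grows.

\section{Equivariant quasi modules for infinite cyclic groups}

In this section we turn a twisted trace into a module. Assume that $\sigma$ is local and that $(\tau_d)$ is a twisted trace. Put $K=k((t))$ and $\F_K=K\otimes_k\F$, and extend
\[
\tau=\sum_{d\ge0}\tau_d\,t^d:\ \F\longrightarrow k[[t]]
\]
$K$-linearly to $\F_K$. For $m\in\Z$ set
\[
v[n]^{(m)}=t^{-mn}(\sigma^mv)[n].
\]
We refer to $m$ as the \emph{position} of this factor. Condition (T3) becomes
\begin{equation}\label{eq:cyc}
\tau\big(v[n]^{(m)}X\big)=\tau\big(X\,v[n]^{(m+1)}\big)\qquad(X\in\F_K).
\end{equation}
By (T2), $\tau$ vanishes on the two-sided ideal of elements of $\F$ that act as zero on $V$. In particular, adjacent factors whose vectors commute may be interchanged inside $\tau$.

Let $w=v^1[n_1]\cdots v^s[n_s]$ be a word. A positive integer $L$ is a \emph{range} for $w$ if $\sigma^jv^a$ commutes with $v^b$ whenever $a\ne b$ and $|j|\ge L$. Ranges exist because $\sigma$ is local. Choose integers $m_a$ with $m_a-m_{a+1}\ge L$ and define
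\begin{equation}\label{eq:bracket}
\la w\ra=\tau\big(v^1[n_1]^{(m_1)}\cdots v^s[n_s]^{(m_s)}\big)\in K.
\end{equation}

\begin{lem}\label{lem:bracket}
The value \eqref{eq:bracket} does not depend on the choices, and it defines a linear functional on $\F_K$ that vanishes in nonzero degrees. For $X,Z\in\F_K$ we have:
\begin{enumerate}
\item $\la1\ra\ne0$;
\item $\la X\,\vac[n]\,Z\ra=\delta_{n,0}\la XZ\ra$ and $\la X(\sigma v)[n]Z\ra=t^n\la Xv[n]Z\ra$;
\item $\la XZ\ra=0$ if $Z$ has negative degree.
\end{enumerate}
\end{lem}

\begin{proof}
All factors in \eqref{eq:bracket} commute inside $\tau$. By \eqref{eq:cyc} we may therefore raise one position by $1$, provided that the gaps remain at least $L$. Any two allowed tuples can be moved to their componentwise maximum in this way, by raising first $m_1$, then $m_2$, and so on. A tuple allowed for a larger range is allowed for a smaller one. This proves independence, and multilinearity follows by using a common range.

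Assertion (1) follows from (T1). Assertion (2) follows from (T2) and the identity $(\sigma v)[n]^{(m)}=t^nv[n]^{(m+1)}$.

For (3), let $X$ and $Z$ be words with $\deg Z=-e<0$. Fix allowed positions for $XZ$. Since $\tau(\F)\subset k[[t]]$, we have $\la XZ\ra\in t^{c}k[[t]]$, where $c=-\sum m_an_a$. Lowering all positions in $Z$ by $M\ge0$ gives another allowed tuple and replaces $c$ by $c+Me$. As $M$ is arbitrary, $\la XZ\ra=0$.
\end{proof}

For homogeneous $v$ put $\Y(v,x)=\sum_nv[n]x^{-n-\wt v}\in\F[[x,x^{-1}]]$ and
\[
\Y^{(j)}(v,x)=\sum_nv[n]^{(j)}x^{-n-\wt v}=t^{j\wt v}\,\Y(\sigma^jv,t^jx).
\]
Fix homogeneous $u,v\in V_k$. Let $D\subset\Z$ be a finite set containing $0$ and every $j$ for which $\sigma^ju$ does not commute with $v$. Choose $N\in\N$ such that $(\sigma^ju)_mv=0$ for all $j\in D$ and $m\ge N$, and set
\begin{equation}\label{eq:f}
f(x_1,x_2)=\prod_{j\in D}(t^jx_1-x_2)^N.
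\end{equation}

Let $X,Z$ be words and let $L$ be a range for $Xu[0]v[0]Z$. Place the factors of $X$ at decreasing positions $\ge2L$, and those of $Z$ at decreasing positions $\le-2L$, with gaps at least $L$. Denote the resulting elements of $\F_K$ by $\tilde X$ and $\tilde Z$. Each is a power of $t$ times a word.

\begin{lem}\label{lem:key}
The following three series become equal after multiplication by $f$:
\[
\la X\,\Y(u,x_1)\Y(v,x_2)Z\ra,\quad
\tau\big(\tilde X\,\Y(u,x_1)\Y(v,x_2)\tilde Z\big),\quad
\la X\,\Y(v,x_2)\Y(u,x_1)Z\ra.
\]
\end{lem}

\begin{proof}
For $|j|\le L$ put
\[
F_j=\tau\big(\tilde X\,\Y^{(j)}(u,x_1)\,\Y(v,x_2)\,\tilde Z\big).
\]
The three series are $F_L$, $F_0$ and $F_{-L}$. Inside $\tau$, the coefficients of $\Y^{(j)}(u,x_1)$ commute with $\tilde X$ and $\tilde Z$ for all $|j|\le L$. Hence \eqref{eq:cyc} gives, for $-L<j\le L$,
\[
F_{j-1}=\tau\big(\tilde X\,\Y(v,x_2)\,\Y^{(j)}(u,x_1)\,\tilde Z\big).
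\]
Therefore
\[
F_j-F_{j-1}=t^{j\wt u}\,\tau\big(\tilde X\,[\Y(\sigma^ju,t^jx_1),\Y(v,x_2)]\,\tilde Z\big).
\]
By locality in $V$ and (T2), this series is zero if $j\notin D$, and it is killed by $(t^jx_1-x_2)^N$ if $j\in D$. So $fF_j$ does not depend on $j$.
\end{proof}

Now define the graded left $\F_K$-module
\[
W=\F_K\big/\{Z\in\F_K\mid\la XZ\ra=0\text{ for all }X\in\F_K\}.
\]

\begin{prop}\label{prop:module}
The space $W$ is a nonzero graded $t$-module over $k((t))$ for the character $j\mapsto t^j$ of $\Z$. Condition {\rm(M2)} holds with the polynomial \eqref{eq:f}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bracket}, $W$ is nonzero, is $\N$-graded and satisfies (M1). By Lemma \ref{lem:key}, $f\,[Y_W(u,x_1),Y_W(v,x_2)]=0$. It remains to prove \eqref{eq:assoc}, and it suffices to do so between two words $X$ and $Z$.

Write $f=(x_1-x_2)^Nf_1$ and set
\begin{align*}
\Psi&=f\,\la X\,\Y(u,x_1)\Y(v,x_2)Z\ra,\\
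\Phi&=\tau\big(\tilde X\,(x_1-x_2)^N\Y(u,x_1)\Y(v,x_2)\,\tilde Z\big).
\end{align*}
Lemma \ref{lem:key} says that $\Psi=f_1\Phi$. Both series are homogeneous in $x_1,x_2$, because $\tau$ vanishes in nonzero degrees. By \eqref{eq:bounds}, $\Psi\in K[x_1^{\pm1},x_2^{\pm1}]$.

The coefficient of a fixed power of $t$ in $\Phi$ is given by a single $\tau_d$. By (T2), it depends only on the action of $(x_1-x_2)^NY(u,x_1)Y(v,x_2)$ on $V_e$, where $e=d+\deg Z$. On $V_e$ the exponents of $x_2$ are at least $-e-\wt v$, and by locality those of $x_1$ are at least $-e-\wt u$. By homogeneity the coefficient is a Laurent polynomial. Thus $\Psi=f_1\Phi$ is an identity in the ring $k[x_1^{\pm1},x_2^{\pm1}]((t))$.

The substitution $x_1=x_2+x_0$, made in each coefficient of $t$, is a ring homomorphism
\[
k[x_1^{\pm1},x_2^{\pm1}]((t))\longrightarrow k[x_2^{\pm1}][[x_0]]((t)).
\]
On $K[x_1^{\pm1},x_2^{\pm1}]$ it agrees with the usual substitution. In $V$ we have
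\[
\big((x_1-x_2)^NY(u,x_1)Y(v,x_2)\big)\big|_{x_1=x_2+x_0}=x_0^N\,Y(Y(u,x_0)v,x_2).
\]
By the bounds above, each coefficient of this identity is a finite relation among products of modes on $V_e$. So (T2) yields
\begin{equation}\label{eq:Phi}
\Phi|_{x_1=x_2+x_0}=x_0^N\,\tau\big(\tilde X\,\Y(Y(u,x_0)v,x_2)\,\tilde Z\big).
\end{equation}

A vector that commutes with $u$ and $v$ commutes with every $u_mv$. Hence $L$ is a range for all the words $X(u_mv)[n]Z$ at once, and the right side of \eqref{eq:Phi} equals $x_0^N\la X\,\Y(Y(u,x_0)v,x_2)Z\ra$. Multiplying by $f_1(x_2+x_0,x_2)$, we obtain
\[
\Psi|_{x_1=x_2+x_0}=f(x_2+x_0,x_2)\,\la X\,\Y(Y(u,x_0)v,x_2)Z\ra,
\]
which is \eqref{eq:assoc}.
\end{proof}

We can now prove the existence theorem for infinite cyclic groups.

\begin{thm}\label{thm:cyclic}
Let $V$ be a simple graded vertex algebra, and let a generator of $G\cong\Z$ act by an automorphism $\sigma$. Assume that $V$ is locally split, or more generally that $\sigma$ is traceable. Let $\chi_\phi$ send the generator to a number that is transcendental over $k$, and let $\phi$ be admissible. Then the following are equivalent:
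\begin{enumerate}
\item $V$ is $G$-local;
\item $V$ has a nonzero $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi module;
\item $V$ has a faithful irreducible $\N$-graded $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi module.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Lemma \ref{lem:split} and Proposition \ref{prop:trace} give a twisted trace, and Proposition \ref{prop:module} gives a nonzero graded $t$-module over $k((t))$. Proposition \ref{prop:reduce} and Lemma \ref{lem:nec} then give (3). Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lem:nec}.
\end{proof}

\begin{rem}
Let $V$ be the Heisenberg vertex algebra on orthonormal generators $a^i$ $(i\in\Z)$, with $\sigma a^i=a^{i+1}$. Let $A$ be generated by the $a^i$ with $|i|\le M$, where $M\ge1$, and let $\Theta=P\sigma|_A$ with $P$ the orthogonal projection. For $v=a^0_{-1}a^1$, only the vectors $a^0(-n)\vac$ contribute to the trace of $v(0)\Theta$, and we get
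\[
\tr_A\big(v(0)\Theta\,t^{L(0)}\big)=\sum_{n\ge1}nt^n=\frac{t}{(1-t)^2}.
\]
Up to normalization, this is the contraction of a free field with its own dilate. In general the trace supplies such correction terms when no free fields are available.
\end{rem}

\section{Equivariant quasi modules for groups of higher rank}

In this section we treat $G\cong\Z^r$ by approximating its action with actions of $\Z$. Let $I$ be a countably infinite set, and let $\Sym(I)$ be the group of all its permutations.

\begin{dfn}
A \emph{permutation vertex algebra} over $I$ is a graded vertex algebra $V$ with an action of $\Sym(I)$ by automorphisms and with subalgebras $V^J$ of finite type, indexed by the finite subsets $J\subset I$, such that
\begin{enumerate}
\item[(P1)] $V=\bigcup_JV^J$, and $V^J\subset V^{J'}$ for $J\subset J'$;
\item[(P2)] $sV^J=V^{sJ}$, and $s$ acts trivially on $V^J$ if it fixes $J$ pointwise;
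\item[(P3)] $V^J$ and $V^{J'}$ commute if $J\cap J'=\emptyset$.
\end{enumerate}
\end{dfn}

On each $V^J$, every permutation acts like a finitary one. There are only countably many finitary permutations, so we may and do choose the countable field $k$ such that $\Sym(I)$ preserves $V_k$.

\begin{lem}\label{lem:permtrace}
A permutation $\sigma$ of $I$ without finite orbits acts on $V$ as a local and traceable automorphism.
\end{lem}

\begin{proof}
For finite $J$ we have $\sigma^jJ\cap J=\emptyset$ when $|j|$ is large, so $\sigma$ is local. Given $S\subset V^J$, put $J'=J\cup\sigma J$ and choose a permutation $s$ supported on $J'$ that agrees with $\sigma$ on $J$. Then take $A=V^{J'}$ and $\Theta=s|_A$.
\end{proof}

\begin{thm}\label{thm:perm}
Let $V$ be a permutation vertex algebra over $I$, and let $G\cong\Z^r$ act freely on $I$. For every generic $\chi_\phi$ and every admissible $\phi$, there is an irreducible $\N$-graded $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi $V$-module. It is faithful if $V$ is simple.
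\end{thm}

\begin{proof}
Write $I=G\times\Lambda$, with $G$ acting on the first factor. For an integer $M\ge2$ define a homomorphism $\pi_M:G\to\Z$ by $\pi_M(g_i)=M^{i-1}$. It is injective on the finite set
\[
B_M=\{g_1^{e_1}\cdots g_r^{e_r}\mid |e_i|<M/2\},
\]
and these sets exhaust $G$. Extend $\pi_M|_{B_M}$ to a bijection $\beta_M:G\to\Z$, and define a permutation of $I$ by
\[
\sigma_M(g,\lambda)=\big(\beta_M^{-1}(\beta_M(g)+1),\lambda\big).
\]
By Lemma \ref{lem:permtrace} and Propositions \ref{prop:trace} and \ref{prop:module}, there is a graded $t$-module $W_M$ over $k((t))$ for $\sigma_M$, with $W_M(0)\ne0$.

Fix homogeneous $u,v\in V_k\cap V^J$, and choose a finite nonempty set $B\subset G$ with $J\subset B\times\Lambda$. If $B\cup gB\subset B_M$, then $g$ and $\sigma_M^{\pi_M(g)}$ agree on $J$, and hence on $V^J$. So for each $g\in G$ and all large $M$,
\begin{equation}\label{eq:M1M}
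(gv)[n]=t^{\pi_M(g)n}\,v[n]\quad\text{on }W_M.
\end{equation}
If $B\subset B_M$ and $\sigma_M^jJ$ meets $J$, then $j\in\pi_M(BB^{-1})$. Choose $N$ such that $(gu)_mv=0$ for $g\in BB^{-1}$ and $m\ge N$. By (P3) and Proposition \ref{prop:module}, for all large $M$ condition (M2) holds on $W_M$ with
\begin{equation}\label{eq:M2M}
f=\prod_{g\in BB^{-1}}\big(t^{\pi_M(g)}x_1-x_2\big)^N.
\end{equation}
Here $B$ and $N$ do not depend on $M$.

Take a nonprincipal ultrafilter on the set of indices $M$. Let $K$ be the corresponding ultrapower of $k((t))$, let $W(d)$ be the ultraproduct of the spaces $W_M(d)$, and put $W=\bigoplus_dW(d)$. Then $W(0)\ne0$, and the operators $v[n]$ act on $W$ componentwise. Let $t_g\in K$ be the class of $(t^{\pi_M(g)})_M$. The character $g\mapsto t_g$ is generic. Indeed, a nontrivial finite sum $\sum c_gt^{\pi_M(g)}$ with $c_g\in k$ is nonzero once $\pi_M$ is injective on its support.

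Condition (M1) for $W$ follows from \eqref{eq:M1M}. By \eqref{eq:bounds} and \eqref{eq:M2M}, each coefficient of the identities (M2) on $W_M(d)$ is a finite linear relation among products of modes. Its coefficients are polynomials in the $t^{\pi_M(g)}$, and neither these polynomials nor the modes depend on $M$. So (M2) holds on $W$ as well. Thus $W$ is a nonzero graded $t$-module over $K$, and Proposition \ref{prop:reduce} and Lemma \ref{lem:nec} complete the proof.
\end{proof}

\section{Applications}

In this section $\chi_\phi$ is generic and $\phi$ is admissible for the vertex algebra under consideration.

We begin with a converse to the general construction of \cite[Theorem 5.5]{CLTW1}. That theorem attaches a $(G,\chi)$-vertex algebra $\la S\ra_\phi$ to every $\chi_\phi(G)$-stable and $\chi_\phi(G)$-quasi local set $S$ of fields on a vector space $W$, with $W$ as a faithful equivariant $\phi$-module.

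\begin{prop}
Let $V$ be simple and locally split, and let $G\cong\Z$. Then $(V,R)$ is isomorphic to some $\la S\ra_\phi$ if and only if $V$ is $G$-local.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{lem:nec}. For sufficiency, take $W$ as in Theorem \ref{thm:cyclic}(3) and $S=Y_W(V,x)$. By \cite[Lemmas 3.3 and 3.4]{CLTW1} and equivariance, $S$ is quasi local, stable and closed under the $\phi$-products, and $Y_W$ is the required isomorphism.
\end{proof}

Next we return to Lie algebras. The modules for $V_\CC$ are described in \cite{CLTW1}, and our theorems show that further relations can be imposed on them.

\begin{prop}\label{prop:lie}
Let $\CC$ be a $(G,\chi)$-conformal algebra, and let $\mathcal I$ be an $R$-stable ideal of $V_\CC$. Suppose that $V=V_\CC/\mathcal I$ is $G$-local and satisfies the hypotheses of Theorem \ref{thm:cyclic} or Theorem \ref{thm:perm}. Then $\widehat\CC_\phi[G]$ has a nonzero restricted module on which the fields of all vectors in $\mathcal I$ vanish. If $V$ is simple, no other vector has zero field.
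\end{prop}

\begin{proof}
Pull the module back to $V_\CC$. Since $\chi_\phi$ is injective, \cite[Theorem 5.12]{CLTW1} identifies equivariant $\phi$-modules for $V_\CC$ with restricted $\widehat\CC_\phi[G]$-modules.
\end{proof}

Finally we give examples. Let $E$ be a finite dimensional vector space, and let $\g$ be the finitary Lie algebra $\mathfrak{gl}$ or $\mathfrak{sl}$ of $\bigoplus_IE$, with the trace form. If $E$ has a nondegenerate symmetric or alternating form, we may also take $\mathfrak o$ or $\mathfrak{sp}$. For every $\ell\in\C$, the affine vertex algebra $V_{\widehat\g}(\ell,0)$ is a permutation vertex algebra, with $V^J$ generated by the matrices supported on $\bigoplus_JE$. For $\g=\mathfrak{gl}$ and $I=G=\Z$, the corresponding Lie algebra is a central extension of a matrix algebra over a quantum torus \cite[Remark 6.5]{CLTW1}. The restricted tensor power $U^{\otimes I}$ of any graded vertex algebra $U$ of finite type is another permutation vertex algebra.

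\begin{prop}
Let $V$ be a $\Sym(I)$-stable graded subalgebra of a finite tensor product of these examples, and let $\bar V$ be its simple graded quotient. For every free action of $G\cong\Z^r$ on $I$, the vertex algebra $\bar V$ has a faithful irreducible $\N$-graded equivariant $\phi$-module.
\end{prop}

\begin{proof}
Conditions (P1)--(P3) pass to tensor products, to stable graded subalgebras and to quotients by stable graded ideals. Since $V_0=\C\vac$, the maximal proper graded ideal of $V$ is unique, and hence stable. Apply Theorem \ref{thm:perm} to $\bar V$.
\end{proof}

This covers the simple quotients of $\Sym(I)$-stable commutants and fixed point subalgebras at all levels. Restricting a module of the ambient algebra is not enough here, since the restriction need not vanish on the maximal ideal of $V$.

\end{document}
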